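\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\op}{\operatorname}
\DeclareMathOperator{\End}{\mathcal{E}nd}

\title{A Short Route to Brill-Noether Theory for Spectral Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nollau determined the dimension of the space of pencils with stable pushforward on a general Hitchin spectral curve of degree two. We give a short proof which uses only the Beauville-Narasimhan-Ramanan correspondence and classical curve theory. The required pencils are obtained by adding points to one line bundle whose pushforward is trivial.

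The same tools handle the non-stable strata, where we correct some boundary cases. They also give short proofs of the two companion theorems, on spectral curves over the projective line and on double covers branched along a canonical divisor.
\end{abstract}

\section{Introduction}

The Brill-Noether theorem gives the dimension of the varieties $W^r_d$ of a general curve \cite{ACGH}. A curve which is presented as a cover $\psi:\tC\to C$ is seldom general, and it is then natural to sort its line bundles $L$ according to the vector bundle $\psi_*L$. For general covers of $\PP^1$ this was carried out in \cite{Larson,LLV}. Nollau \cite{Nollau} took up the case of spectral curves and proved three theorems, whose letters we keep. Our main purpose is a simple proof of the central one, Theorem B. The lemmas we need are collected in section \ref{s:prelim}, and they lead quickly to the other two theorems as well.

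Section \ref{s:rational} concerns spectral curves over $\PP^1$ and their splitting loci
\[
U^V(\tC)=\{L\in\op{Pic}(\tC):\psi_*L\cong V\}.
\]

\begin{thmA}
Let $\tC$ be a general spectral curve of degree $n$ over $\PP^1$ with respect to $\OO(k)$, $k\geq1$. Let $V=\bigoplus_{i=1}^n\OO(a_i)$ with $a_1\leq\dots\leq a_n$. Then $U^V(\tC)$ is non-empty if and only if $a_{i+1}-a_i\leq k$ for all $i$. In this case it is smooth of pure dimension
\[
g(\tC)-h^1(\End V)+h^1(\End V\otimes\OO(k)).
\]
\end{thmA}

The dimension of the non-empty loci is computed in \cite[Theorem A]{Nollau}. The statement above, with its criterion for non-emptiness, is due to Larson and Vemulapalli \cite[Theorem 1.5]{LV}. We borrow their idea of an induction by Laplace expansion. Where they take a limit of differentials, we use one exact sequence.

In sections \ref{s:hitchin} and \ref{s:pencils} we turn to \textbf{classical spectral curves} \cite{Hitchin}, the double covers of a curve $C$ of genus $g$ inside the total space of $K_C$. They have genus $4g-3$. Let $W^1_d(\tC)_s$ be the open subset of $W^1_d(\tC)$ where $\psi_*L$ is stable.

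\begin{thmB}
Let $C$ be a general curve of genus $g\geq3$ and let $\tC$ be the spectral curve of a general point of $H^0(K_C)\oplus H^0(K_C^2)$. Then $W^1_d(\tC)_s$ is empty for $d\leq2g$. For $2g+1\leq d\leq4g-3$ it is non-empty of pure dimension $\rho(g(\tC),1,d)=2d-4g+1$.
\end{thmB}

In \cite{Nollau} the dimension is derived from Teixidor's Brill-Noether theorem in rank two \cite{Teixidor}, by way of the moduli space of Higgs bundles. The hard part is existence, which occupies \cite[Section 4]{Nollau}. There one fixes a general stable bundle $V$ of degree $3$ or $4$ with two sections and shows that it is a pushforward from the general spectral curve. This takes Kad{\i}k\"oyl\"u's theorem on quadrics of low rank containing a curve, local equations for the Higgs fields on an extension, and an argument with cross-ratios. The problem of prescribing $V$ is pursued further in \cite{Nollau2}.

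Our observation is that a stable $V$ need not be prescribed. By the base point free pencil trick, $\tC$ carries a line bundle $L_0$ with $\psi_*L_0\cong\OO_C^{\oplus2}$. If we add three or four general points to $L_0$, the two sections survive, and a look at their divisors shows that the pushforward has become stable. The upper bound for the dimension is an elementary count of extensions. None of the tools named in the previous paragraph is used.

The complete proof of Theorem B consists of sections \ref{s:prelim}, \ref{s:hitchin} and \ref{s:stable}. The longer version of the theorem, \cite[Theorem 5.7]{Nollau}, also describes the strata where $\psi_*L$ is not stable. We prove it in section \ref{s:other}, apart from some boundary cases in which we show that it is false and give a corrected statement.

Section \ref{s:gonality} is about \textbf{canonical covers}, the smooth double covers branched along a canonical divisor. We write $d_r(X)$ for the least degree of a $g^r_d$ on a curve $X$.

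\begin{thmC}
Let $\psi:\tC\to C$ be a canonical cover of a general curve of genus $g$. Assume that
\begin{itemize}
\item[(i)] $r=1$, $g\geq10$ and the branch divisor is general, or
\item[(ii)] $r\geq2$ and $g\geq r(r+1)(r+4)/(r-1)$.
\end{itemize}
Then $d_r(\tC)=2d_r(C)$ and $W^r_{d_r(\tC)}(\tC)=\psi^*W^r_{d_r(C)}(C)$.
\end{thmC}

This is \cite[Theorem C]{Nollau}, with an explicit bound in place of $r\ll g$.

\section{Preliminaries on pushforwards}\label{s:prelim}

We work over an algebraically closed field $\Bbbk$ of characteristic zero. Let $C$ be a smooth projective curve of genus $g$, with canonical bundle $K$ and symmetric products $C_a$. A set of negative dimension is empty. We use three classical facts, for which see \cite[Chapters III--V]{ACGH}.

\begin{itemize}
\item[(F1)] Let $1\leq d\leq g$. Every component of $W^1_d(C)$ has dimension at least $2d-g-2$. The divisors with $h^0\geq2$ form a determinantal locus in $C_d$, whose preimage under a morphism from a smooth variety has codimension at most $g-d+1$ at each of its points.
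\item[(F2)] If $C$ is general, then $W^r_d(C)$ is non-empty exactly when $\rho=g-(r+1)(g-d+r)\geq0$, and then it has dimension $\min(g,\rho)$.
\item[(F3)] If $g\geq3$ and $C$ is not hyperelliptic, then a general canonical divisor is reduced, and any $g-1$ of its points impose independent conditions on $H^0(K)$.
\end{itemize}

Fix a line bundle $N$ of positive degree on $C$ and put $\cB=\bigoplus_{i=1}^nH^0(N^i)$. A point $s\in\cB$ defines the spectral curve $\tau^n+s_1\tau^{n-1}+\dots+s_n=0$ in the total space of $N$, with projection $\psi:\tC\to C$. This curve is connected. Let $\cB^\circ\subset\cB$ be the open set where it is smooth. In all our cases $N^n$ has a section with simple zeros, so $\cB^\circ$ is non-empty.

\begin{proposition}[{\cite[Proposition 3.6]{BNR}}]\label{p:bnr}
Let $s\in\cB^\circ$. Sending $L$ to $V=\psi_*L$, with the map $\phi:V\to V\otimes N$ induced by $\tau$, identifies the line bundles on $\tC$ with the isomorphism classes of pairs $(V,\phi)$ of rank $n$ and characteristic polynomial $s$.
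\end{proposition}

The correspondence simply regards $V$ as a module over $\psi_*\OO_{\tC}$, and it works in families. An endomorphism of $V$ commuting with $\phi$ is an endomorphism of $L$, hence a scalar. For a fixed bundle $V$ consider the \textbf{restricted Hitchin map}
\[
H_V:H^0(\End V\otimes N)\to\cB,
\]
which takes $\phi$ to its characteristic polynomial. Then $\op{Aut}(V)/\Bbbk^*$ acts freely on $H_V^{-1}(s)$ for $s\in\cB^\circ$, and the orbits are the points of $U^V(\tC)$. We put
\[
\delta(V)=h^0(\End V\otimes N)-h^0(\End V)+1-\dim\cB .
\]
The next lemma is the dimension count of \cite[Section 2]{Nollau}. By doing it for one bundle at a time we avoid moduli spaces of Higgs bundles, and in section \ref{s:pencils} also all estimates of jumping loci.

\begin{lemma}\label{l:count}
Let $(V_t)_{t\in T}$ be a family of bundles of rank $n$ and fixed degree, with $T$ of finite type and $\delta(V_t)\leq\delta$ for all $t$. For general $s$ the set $\bigcup_tU^{V_t}(\tC)$ has dimension at most $\dim T+\delta$.
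\end{lemma}

\begin{proof}
Let $P\to\cB^\circ$ be the relative Picard variety of the appropriate degree. Let $I\subset T\times P$ be the constructible set of all $(t,s,L)$ with $\psi_*L\cong V_t$. Its fiber over $t$ is the image of $H_{V_t}^{-1}(\cB^\circ)\to P$. The non-empty fibers of this morphism are orbits of dimension $h^0(\End V_t)-1$, so its image has dimension at most $\delta+\dim\cB$. Thus $\dim I\leq\dim T+\delta+\dim\cB$. Now take the fiber of $I$ over a general $s$.
\end{proof}

For the rest of this section let $n=2$. We have $\det\psi_*L\cong\op{Nm}(L)\otimes N^{-1}$ by \cite[IV, Exercise 2.6]{Hartshorne}, so $\deg\psi_*L=\deg L-\deg N$. Call an effective divisor on $\tC$ \textbf{simple} if it contains no fiber $\psi^*x$. The simple divisors form a dense open subset of each symmetric product of $\tC$. The following dictionary is familiar from the theory of Prym varieties \cite{Mumford}.

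\begin{lemma}\label{l:sub}
The line subbundles of $V=\psi_*L$ correspond bijectively to the pairs $(M,D)$ with $M\in\op{Pic}(C)$, $D$ simple and $L\cong(\psi^*M)(D)$. The quotient is $V/M\cong M\otimes N^{-1}(\psi_*D)$.
\end{lemma}

\begin{proof}
By adjunction a non-zero map $M\to V$ is a non-zero map $\psi^*M\to L$. Let $D$ be the divisor of the latter. The former vanishes at $x$ if and only if it extends to $M(x)$, that is, if and only if $\psi^*x\leq D$. The quotient is read off from $\det V$.
\end{proof}

We say that a bundle $V$ of rank two has \textbf{type} $(a,b)$ if it has a line subbundle $M$ with
\[
\deg M=a,\qquad\deg V/M=b,\qquad0<h^0(M)<h^0(V).
\]
A bundle may have several types. We count these bundles through their extension classes, as is customary in rank two (compare \cite{Teixidor} and \cite[Proposition 5.4]{Nollau}).

\begin{lemma}\label{l:ext}
\begin{itemize}
\item[(i)] A non-trivial bundle of rank two with $h^0\geq2$ has an effective line subbundle of positive degree.
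\item[(ii)] The bundles of type $(a,b)$ lie in finitely many families of dimension at most
\[
\max(a+b,\;a+2b-2).
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) Two independent sections do not trivialize the bundle, so a non-zero combination of them vanishes somewhere. Take the line subbundle which it spans.

(ii) Write $M=\OO(A)$ with $A\in C_a$. A section of $V$ outside $M$ gives a section of $V/M$, with divisor $B\in C_b$. Since this section lifts to $V$, the extension class lies in
\[
\ker\bigl(H^1(\OO(A-B))\to H^1(\OO(A))\bigr)\cong\op{coker}\bigl(H^0(\OO(A))\to H^0(\OO(A)|_B)\bigr).
\]
This space has dimension at most $b$, and at most $b-1$ if $B\not\leq A$. Cut $C_a\times C_b$ into finitely many affine pieces on which these cohomology groups have constant dimension. On each piece the kernels form a vector bundle, whose bundle of lines parametrizes the non-split extensions. We obtain three kinds of families:
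\begin{itemize}
\item[(1)] The split bundles $\OO(A)\oplus\OO(B)$ depend on $a+b$ parameters.
\item[(2)] The non-split extensions with $B\not\leq A$ have $b\geq2$ and depend on at most $a+b+(b-2)$ parameters.
\item[(3)] The non-split extensions with $B\leq A$ have $b\geq1$ and depend on at most $a+(b-1)$ parameters.\qedhere
\end{itemize}
\end{proof}

\section{Spectral curves over the projective line}\label{s:rational}

Here $C=\PP^1$, with coordinates $x,y$, and $N=\OO(k)$. This section is not used later.

\begin{proof}[Proof of Theorem A]
If $a_{i+1}-a_i>k$, then every $\phi$ preserves $\bigoplus_{j>i}\OO(a_j)$. Its characteristic polynomial is reducible, so $U^V(\tC)$ is empty.

Assume that all gaps are at most $k$. We show by induction on $n$ that $H_V$ is dominant, the case $n=1$ being clear. After a twist we have $a_n=0$ and $V=V'\oplus\OO$. Consider
\[
\phi=\begin{pmatrix}\phi'&u\\0&0\end{pmatrix}
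\]
with $(\phi',u):V\to V'(k)$ general. This map of bundles is surjective. Indeed surjectivity is an open condition, and it holds for the matrix with $x^k$ in the positions $(i,i)$, with $y^{k+a_i-a_{i+1}}$ in the positions $(i,i+1)$, and with zeros elsewhere. The kernel is $\OO(-(n-1)k)$. Dualizing and twisting gives
\[
0\to V'^\vee\to V^\vee(k)\to\OO(nk)\to0.
\]
By Cramer's rule the last map sends a row $w$ to the determinant of the matrix formed by $(\phi',u)$ and $w$. Since all $a_i\leq0$, we have $H^1(V'^\vee)=0$. So by varying the last row of $\phi$ we can move $s_n$ in any direction. By varying $\phi'$ we keep $s_n=0$ and, by induction and generic smoothness, move $(s_1,\dots,s_{n-1})$ in any direction. Hence the differential of $H_V$ at $\phi$ is surjective.

By generic smoothness $H_V^{-1}(s)$ is smooth of pure dimension $h^0(\End V\otimes N)-\dim\cB$ for general $s$. By Proposition \ref{p:bnr} in families, it is the principal $\op{Aut}(V)/\Bbbk^*$-bundle over $U^V(\tC)$ of isomorphisms $V\to\psi_*L$ up to scalars. So $U^V(\tC)$ is smooth of pure dimension $\delta(V)$. This is the stated number by Riemann-Roch, because
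\[
n^2k+1-\dim\cB=k\tbinom n2-n+1=g(\tC).\qedhere
\]
\end{proof}

\begin{remark}
The first formula of \cite[Theorem A]{Nollau} is $\delta(V)$. The second is the case $a_n-a_1\leq k+1$, where $h^1(\End V\otimes\OO(k))=0$. It has to be read as a statement about non-empty loci, as the example $V=\OO\oplus\OO(k+1)^{\oplus2}$ with $k\geq2$ shows.
\end{remark}

\section{The restricted Hitchin map of the trivial bundle}\label{s:hitchin}

In this section and the next one $n=2$, $N=K$ and $g\geq3$. For a general curve the following result is contained in \cite[Proposition 4.7]{Nollau}, where it is deduced from the theorem on quadrics of low rank. We obtain it from Petri's classical proof of Noether's theorem, see \cite[III, \S3]{ACGH}. The same multiplication map plays a role in \cite{BD}.

\begin{proposition}\label{p:trivial}
If $C$ is not hyperelliptic, then a general spectral curve carries a line bundle $L_0$ with $\psi_*L_0\cong\OO^{\oplus2}$.
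\end{proposition}

\begin{proof}
A matrix $\left(\begin{smallmatrix}\lambda+\alpha&\beta\\\gamma&\lambda-\alpha\end{smallmatrix}\right)$ of differentials has characteristic polynomial $(\tau-\lambda)^2-(\alpha^2+\beta\gamma)$. So it suffices to show that $(\alpha,\beta,\gamma)\mapsto\alpha^2+\beta\gamma$ has surjective differential at one point. This means
\[
\alpha H^0(K)+\beta H^0(K)+\gamma H^0(K)=H^0(K^2).
\]
Let $E$ consist of $g-2$ points of a general canonical divisor. By (F3) the system $|K(-E)|$ is a base point free pencil, and $h^0(\OO(E))=1$. A basis $\beta,\gamma$ of $H^0(K(-E))$ gives an exact sequence
\[
0\to\OO(E)\to K^{\oplus2}\to K^2(-E)\to0.
\]
Hence $\beta H^0(K)+\gamma H^0(K)$ has dimension $2g-1$ and is all of $H^0(K^2(-E))$. Take $\alpha$ without zeros on $E$. Since $H^0(K)$ surjects onto $H^0(K|_E)$, the space $\alpha H^0(K)$ surjects onto $H^0(K^2|_E)$.
\end{proof}

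\section{Pencils on classical spectral curves}\label{s:pencils}

Let $C$ and $s$ be general. For $L$ of degree $d$ we write $V=\psi_*L$ and
\[
e=\deg V=d-2g+2,\qquad\text{so that}\qquad\rho(g(\tC),1,d)=2e-3.
\]
Serre duality and Riemann-Roch give $h^0(\End V\otimes K)-h^0(\End V)=4g-4=\dim\cB-1$. Thus $\delta(V)=0$ for \emph{every} bundle $V$ of rank two, stable or not. Lemmas \ref{l:count} and \ref{l:ext} now yield
\begin{equation}\label{eq:type}
\dim\{L:\psi_*L\text{ has type }(a,b)\}\leq\max(a+b,\;a+2b-2).
\end{equation}

\subsection{The stable stratum}\label{s:stable}

Take $L_0$ as in Proposition \ref{p:trivial}. It has degree $2g-2$ and $|L_0|$ is a pencil. All members of this pencil are simple, because a non-zero section of $\OO^{\oplus2}$ vanishes nowhere. Choose points $q_1,\dots,q_4\in\tC$ with distinct images $x_i\in C$, such that no member of $|L_0|$ contains two of them. General points will do. Define $p_i$ by $\psi^*x_i=p_i+q_i$.

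\begin{lemma}\label{l:stable}
For $e=3,4$ the pushforward $V$ of $L_0(p_1+\dots+p_e)$ is stable.
\end{lemma}

\begin{proof}
Otherwise $V$ has a line subbundle $M$ with $\deg M\geq2\geq\deg V/M$. As $C$ is not hyperelliptic, $h^0(V/M)\leq1$. So some non-zero section in $H^0(L_0)\subset H^0(V)$ lies in $M$, and it vanishes on a divisor $x+y$ of $C$. If $D\in|L_0|$ is the corresponding member, this says
\[
\psi^*x+\psi^*y\leq D+p_1+\dots+p_e.
\]
Since $D$ is simple and each fiber contains at most one $p_i$, we must have $x=x_i$ and $y=x_j$ with $i\neq j$. But then $D$ contains $q_i$ and $q_j$, contrary to our choice.
\end{proof}

\begin{proof}[Proof of Theorem B]
Lemma \ref{l:stable} gives points of $W^1_d(\tC)_s$ for $d=2g+1$ and $d=2g+2$. Twisting $L$ by a fiber $\psi^*x$ replaces $V$ by $V(x)$. So, as in \cite{Nollau}, these two cases give non-emptiness for all $d\geq2g+1$. Stability is an open condition. Hence for $d\leq4g-3$ all components have dimension at least $2e-3$, by (F1) applied to $\tC$.

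Conversely let $L\in W^1_d(\tC)_s$. By Lemma \ref{l:ext}(i) the bundle $V$ has an effective line subbundle $M$ of degree $a\geq1$. Stability gives $e>2a$. In particular $e\geq3$, that is, $d\geq2g+1$.

If $h^0(M)=1$, then $V$ has type $(a,e-a)$. By \eqref{eq:type} these $L$ depend on at most $\max(e,2e-a-2)\leq2e-3$ parameters.

If $h^0(M)\geq2$, then $e>2a\geq g+2$ by (F2). By Lemma \ref{l:sub} we have $L=(\psi^*M)(D)$ with $M\in W^1_a(C)$ and $D\in\tC_{d-2a}$. These $L$ depend on at most
\[
(2a-g-2)+(d-2a)=e+g-4<2e-3
\]
parameters.
\end{proof}

\subsection{The remaining strata}\label{s:other}

Let $W^1_d(\tC)_{sss}\subset W^1_d(\tC)$ be the locus where $V$ is strictly semistable. If $V$ is unstable, it has a unique line subbundle $M$ with $a=\deg M>b=\deg V/M$. For given $a>b$ with $a+b=e$, let $W^{1,-1}_{a,b}\subset W^1_d(\tC)$ be the locus where $h^0(M)\geq2$. Let $W^{0,0}_{a,b}\subset W^1_d(\tC)$ be the locus where $M$ and $V/M$ are both effective.

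\begin{theorem}\label{t:strata}
Let $C$ and $\tC$ be as in Theorem B.
\begin{itemize}
\item[(i)] The locus $W^{1,-1}_{a,b}$ is non-empty if and only if $a-b\leq2g-2$ and $2a\geq g+2$. Its dimension is then $g-4+a+b$ for $a\leq g+1$, and $3g-2-a+b$ for $a>g+1$.
\item[(ii)] The locus $W^{0,0}_{a,b}$ is empty if $b<0$ or $a-b>2g-2$, and it lies in $W^{1,-1}_{a,b}$ if $a\geq g+1$. Its dimension is at most $a+2b-2$ if $b\geq2$ or $a\geq g$, and at most $a+b$ otherwise.
\item[(iii)] The locus $W^1_d(\tC)_{sss}$ is non-empty if and only if $d$ is even and $d\geq2g-2$. For such $d$,
\[
\dim W^1_d(\tC)_{sss}=\begin{cases}
0,&d=2g-2,\\
2,&d=2g,\\
\frac32d-3g+1,&2g+2\leq d\leq3g-1,\\
d-g-2,&3g\leq d\leq4g-5.
\end{cases}
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $M\subset V$ be a line subbundle of maximal degree $a$, with quotient $Q$ of degree $b\leq a$. By Lemma \ref{l:sub},
\[
L=(\psi^*M)(D),\qquad\deg D=2g-2-a+b,\qquad Q=M\otimes K^{-1}(\psi_*D).
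\]
In particular $a-b\leq2g-2$, and $L$ is determined by $D$ together with either $M$ or $Q$.

(i) The map $(M,D)\mapsto L$ is a bijection from $W^1_a(C)\times\{D\text{ simple}\}$ onto $W^{1,-1}_{a,b}$. Apply (F2).

(ii) The first sentence is clear from the above and Riemann-Roch. Write $Q=\OO(B)$ with $B\in C_b$. Counting the pairs $(B,D)$ gives the bound $2g-2-a+2b$, which settles the case $a\geq g$. The part where $h^0(M)=1$ is bounded by \eqref{eq:type}.

It remains to treat the part where $h^0(M)\geq2$. Fix $h=h^1(M)\geq g-a+1$. By (F2) the bundle $M$ depends on at most $g-2h$ parameters. Given $M$ and $B$, the divisor $\psi_*D$ lies in $|K\otimes M^{-1}(B)|$, which has dimension at most $h+b-1$. It determines $D$ up to finitely many choices. The total is at most $(g-2h)+b+(h+b-1)\leq a+2b-2$.

(iii) Now $a=b$ and $e=2a$. One of $M,Q$ is effective, so $a\geq0$. Conversely the twists of $L_0$ by fibers realize all $a\geq0$.

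If $h^0(M)=1$, then \eqref{eq:type} gives the bound $\max(2a,3a-2)$. Otherwise $M$ or $Q$ lies in $W^1_a(C)$. This forces $e\geq g+2$ and gives the bound $(2a-g-2)+(2g-2)=2a+g-4$. As $2a+g-4\geq3a-2$ for $a\leq g-2$, the stated numbers are upper bounds.

For the lower bounds let $\Omega\subset\tC_{2g-2}$ be the dense open set of simple divisors with $\psi_*D\notin|K|$. For $(M,D)\in\op{Pic}^a(C)\times\Omega$ the bundle $V$ is an extension of two non-isomorphic line bundles of degree $a$. So it is strictly semistable and has at most two line subbundles of degree $a$. Hence $(M,D)\mapsto L$ has finite fibers on this set. Letting $M$ run through $W^1_a(C)$ settles the last line of the formula.

Let $D_1\in|L_0|$ contain $q_1$ and put $D'=D_1-q_1+p_2$. This divisor is simple because $q_2\notin D_1$, and $\psi_*D'\in|K(x_2-x_1)|$. So $D'\in\Omega$, and
\[
L_0(p_1+p_2)=\OO(\psi^*x_1+D')\in W^1_{2g}(\tC)_{sss}.
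\]
The pushforward has determinant $\OO(x_1+x_2)$, so by varying $q_1,q_2$ we get a surface. This settles $d=2g$.

Finally let $4\leq2a\leq g+1$, so that $C_a\to\op{Pic}^a(C)$ is injective. The set of $(A,D)\in C_a\times\Omega$ with $h^0(\OO(\psi^*A+D))\geq2$ contains $(ax_1,D')$. By (F1) on $\tC$ its dimension is at least $(a+2g-2)-(2g-2a)=3a-2$. This is the third line.
\end{proof}

\begin{remark}
Theorem \ref{t:strata} departs from \cite[Theorem 5.7]{Nollau} in two places. First, the value in (iii) for $d=2g$ is given there as $1$, which the surface above rules out. Second, the bound $a+2b-2$ in (ii) is also claimed there for $b\in\{0,1\}$ and $b<a<g$. It fails in all of these cases.

To see this write $\tC$ as $\tau^2=\eta$, where $\eta=\alpha^2+\beta\gamma$ with $\alpha,\beta,\gamma$ general. Consider the tuples
\[
(\alpha',G,A,B)\in H^0(K)\times C_{2g-2-a+b}\times C_a\times C_b
\]
with $G\leq\op{div}(\eta-\alpha'^2)$ and $\OO(G)\cong K(B-A)$. Locally these are $\deg G+g$ equations, so each component has dimension at least $a+b$. A tuple gives a factorization $\eta-\alpha'^2=\beta'\gamma'$ with $\op{div}\gamma'=G$. This defines a Higgs field on $\OO(A)\oplus\OO(B)$, and hence a point of $W^{0,0}_{a,b}$.

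One tuple is given by $\alpha'=\alpha$, $A\leq\op{div}\gamma$, $B\leq\op{div}\beta$ and $G=\op{div}\gamma-A+B$. Here $h^0(\OO(A))=1$ by (F3). So the resulting line bundle determines $A,B,G$, and it determines $\alpha'$ up to $\gamma'H^0(\OO(A-B))$, a space of dimension $1-b$. Therefore $\dim W^{0,0}_{a,b}\geq a+2b-1$.
\end{remark}

\section{The gonality sequence of canonical covers}\label{s:gonality}

A canonical cover is a spectral curve with $n=2$ and $N=\vartheta$ a theta characteristic. We take $C$ general, so that $\varepsilon=h^0(\vartheta)\leq1$ by the Gieseker-Petri theorem \cite[Chapter V]{ACGH}. We have $\dim\cB=g+\varepsilon$ and $\deg V=\deg L-g+1$, where $V=\psi_*L$.

Call a line bundle $L$ with $h^0(L)\geq2$ \textbf{composed} if all sections of $V$ lie in one line subbundle $M$. In this case $h^0(M)=h^0(L)$ and $L=(\psi^*M)(D)$. So a composed $L$ with $h^0(L)\geq r+1$ has degree at least $2d_r(C)$, with equality only if $L\in\psi^*W^r_{d_r(C)}(C)$. To prove Theorem C it is therefore enough to show that every $L\in W^r_d(\tC)$ with $d\leq2d_r(C)$ is composed.

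\begin{proposition}\label{p:composed}
Let $e\geq2$ and $g>3e-3+\varepsilon$. If the branch divisor is general, then every $L$ with $h^0(L)\geq2$ and $\deg L\leq g-1+e$ is composed.
\end{proposition}

\begin{proof}
A counterexample remains one after adding points, so we may assume $\deg V=e$. By Lemma \ref{l:ext}(i) the bundle $V$ has type $(a,b)$ with $a\geq1$ and $a+b=e$. Thus it belongs to one of the families (1)--(3) in the proof of that lemma. Filtering $\End V$ by line bundles gives $\delta(V)\leq\kappa+\varepsilon-g$, where
\[
\kappa=h^0(\vartheta(A-B))+h^0(\vartheta(B-A))+1-h^0(\End V).
\]
Subdivide the families according to $h^0(\vartheta(A))$ and $h^0(\vartheta(B))$, which bound the first two terms of $\kappa$. By Lemma \ref{l:count} it suffices to show $\dim T+\kappa\leq3e-3$ on each piece $T$.

We have $h^0(\vartheta(A))=a+h^0(\vartheta(-A))$. The last term is at most $1$ and vanishes for all but finitely many $A$. So on each piece the number of parameters of $A$ plus $h^0(\vartheta(A))$ is at most $2a$. For $B$ the corresponding bound is $2b$ if $b\geq1$, and $1$ if $b=0$.

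In family (1) we have $h^0(\End V)\geq2$, and $h^0(\End V)\geq3$ if $b=0$. Hence $\dim T+\kappa\leq2e-1$. In family (2) we get $\dim T+\kappa\leq2e+b-2$. In family (3) Riemann-Roch gives $\kappa\leq a-b+2h^0(\vartheta(B-A))\leq a-b+2\leq e$, so $\dim T+\kappa\leq2e-1$. All three bounds are at most $3e-3$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By (F2) we have $d_r(C)=g+r-\lfloor g/(r+1)\rfloor$.

(i) The number $2d_1(C)$ is $g+2$ for even $g$ and $g+3$ for odd $g$. Apply Proposition \ref{p:composed} with $e=3$ and $e=4$ respectively. Its hypothesis holds for even $g\geq8$ and for odd $g\geq11$.

(ii) Let $L\in W^r_d(\tC)$ be not composed, and let $M$ be the line subbundle spanned by a non-zero section of $V$. Then $M$ and $V/M$ are both effective. By \cite[IV, Lemma 5.5]{Hartshorne},
\[
h^0(\det V)\geq h^0(M)+h^0(V/M)-1\geq r.
\]
Thus $\deg V\geq d_{r-1}(C)$, and the assumption on $g$ gives
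\[
d\geq2g-\frac gr+r-2\geq2\Bigl(g-\frac g{r+1}+r+1\Bigr)>2d_r(C).\qedhere
\]
\end{proof}

\begin{remark}
For the equality $d_1(\tC)=2d_1(C)$ alone it is enough to take $e=2$ for even $g$ and $e=3$ for odd $g$. So it holds for even $g>3+\varepsilon$ and for odd $g>6+\varepsilon$. This covers the four cases of \cite[Theorem 6.3]{Nollau}.
\end{remark}

\end{document}
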